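\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\La}{\Lambda}
\newcommand{\vth}{\vartheta}
\newcommand{\oP}{\overline P}
\newcommand{\oL}{\overline L}
\newcommand{\tL}{\widetilde L}
\newcommand{\tA}{\widetilde A}
\newcommand{\tS}{\widetilde S}
\newcommand{\tPsi}{\widetilde\Psi}
\newcommand{\fP}{\mathfrak P}
\newcommand{\tfP}{\widetilde{\mathfrak P}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\CT}{CT}

\title[The global $q$-Whittaker function]
{The global $q$-Whittaker function\\ without Macdonald duality}
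\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\tableofcontents
\setcounter{section}{-1}

\section{Introduction}

We give a direct proof of the main result of Cherednik's paper \cite{C4}. It states that the Whittaker limit of the global $q,t$-spherical function is, up to Gaussian factors, the generating series
$$
\tPsi(X,\La)=\sum_{b\ \mathrm{dominant}}q^{(b,b)/2}\,
\frac{X^b\,\oP_b(\La^{-1})}
{\prod_{i=1}^n\prod_{j=1}^{(b,\al_i^\vee)}(1-q_i^{\,j})}
$$
of the multivariable $q$-Hermite polynomials $\oP_b$. The limit solves the $q$-Toda system in $X$ and the Macdonald system at $t=0$ in $\La$.

\subsection{Results and applications}
Theorem \ref{MAIN} below comprises Theorem 3.2 of \cite{C4} and its continuation, the Shintani-type formula of Theorem 3.3. It covers every reduced irreducible root system, every lattice between the root and weight lattices, and every complex $q$ with $0<|q|<1$. The statements are Cherednik's; our contribution is the proof.

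The argument in \cite{C4} is a passage to the limit in the $q,t$-theory. It rests on the norm formula \cite{C1}, the evaluation and duality theorems \cite{C2}, and the Gauss integrals and the spherical eigenvalue problem of \cite{C3}. These in turn depend on the symmetries of the double affine Hecke algebra. Our proof uses none of them, and no nonsymmetric polynomials. It needs only the basic properties of the Macdonald operators listed in Section \ref{facts}. The norm formula, the Gauss integrals and the Pieri rules at $t=0$ come out as steps of the proof. We also justify the interchange of limit and summation.

\subsection{Growth estimates}
The coefficient bound used for this interchange leads to the Harish-Chandra formula of \cite[Theorem 4.2]{C4} as well. We derive it in Section \ref{growth}, which is not needed for the main theorem. The $q,t$-norm formula is quoted in that section only.

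\subsection{Our approach}
An operator that commutes with the Macdonald operator of the highest short root is determined by its symbol. Therefore it suffices to examine this one operator in order to see that all the Toda limits exist, and that after conjugation by the Gaussian they are symmetric under the exchange of multiplications and shifts. The symmetry is a short check on roots, uniform in all types.

Existence of the limits shows that the Gaussian conjugates of the Macdonald operators at $t=0$ are lowering operators. The symmetry gives their leading coefficients, hence the norms. The Gauss integrals follow from self-adjointness. They force the Pieri operators to have the same exchange symmetry, and this identifies them with the Toda operators.

\subsection{Earlier work}
The closest work is that of Di Francesco and Kedem \cite{DK} on the classical types. They check that a time-translation operator commutes with the first Pieri operator and conclude by uniqueness of series solutions. Our exchange symmetry, combined with self-adjointness, is a form of that commutation, and the last step of Proposition \ref{PIERI} is a uniqueness argument of the same kind. They obtain the Pieri operators from Macdonald duality, which is the step we avoid. The Gaussian kernel involved also appears in the fermionic formulas of \cite{FFJMM}.

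The use of Gaussians is Cherednik's idea \cite{C3}. For the raising operators see \cite{KN,Sa,I} and \cite[Proposition 2.3]{C4}. The Toda limit is taken from \cite{E}; its existence for Dunkl operators is proved in \cite{CO} by a combinatorial analysis of affine roots. The case of $GL_n$ goes back to \cite{GLO}, and \cite{BF} gives a geometric approach. Other proofs of the $q,t$-Gauss integrals use quantum groups in type $A$ \cite{EK} or Baker--Akhiezer functions \cite{CE}. Lemmas \ref{RIGID} and \ref{BOUND} are versions of Harish-Chandra's recursion and of Gangolli's estimate \cite{G}.

\section{Macdonald operators}

\subsection{Notation}
Let $R$ be a reduced irreducible root system with Weyl group $W$, simple roots $\al_1,\dots,\al_n$ and highest short root $\vth$, normalized by $(\vth,\vth)=2$. Fix a lattice $B$ between the root lattice $Q$ and the weight lattice. Let $B_+$ be its dominant cone, and let $Q_+=\sum_i\Z_{\ge0}\al_i$. We write $c\le b$ if $b-c\in Q_+$. Further, $c_+$ is the dominant element of $Wc$, $b^*=-w_0b$, $b^2=(b,b)$, and $\hgt$ is the linear function with $\hgt\al_i=1$. By $b\to\infty$ we mean that $(b,\al_i)\to+\infty$ for all $i$.

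Fix $0<|q|<1$ and a value of $\log q$. Put $q_\al=q^{\al^2/2}$ and $q_i=q_{\al_i}$. Let $t_\al=q_\al^{k_\al}$ with $k$ invariant under $W$, and let $\rho=\frac12\sum_{\al>0}k_\al\al$. Thus $q^{(\al_i,\rho)}=t_{\al_i}$. The limit $t\to0$ means that all $t_\al\to0$. With $(y;q)_m=\prod_{j=0}^{m-1}(1-q^jy)$, set
$$
(q)_b=\prod_i(q_i;q_i)_{(b,\al_i^\vee)}\quad(b\in B_+),
\qquad (q)_\infty=\prod_i(q_i;q_i)_\infty .
$$
We work on the torus $\mathrm{Hom}(B,\C^*)\ni X=q^x$, and use
$$
X^b=q^{(b,x)},\qquad z^\be=X^{-\be},\qquad z_i=z^{\al_i},\qquad
(T_cf)(x)=f(x-c).
$$
So $T_cX^b=q^{-(b,c)}X^bT_c$. Let $m_a=\sum_{c\in Wa}X^c$. \emph{Symmetric} means $W$-invariant, \emph{entire} means holomorphic on the torus, and $\CT$ is the constant term. The Gaussian $\ga=q^{x^2/2}$ and the theta function $\theta=\sum_{b\in B}q^{b^2/2}X^b$ satisfy
\begin{equation}\label{gauss}
\ga^{\pm1}T_c\,\ga^{\mp1}=q^{\mp c^2/2}X^{\pm c}\,T_c,\qquad
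T_c(\ga\theta)=\ga\theta\qquad(c\in B).
\end{equation}
Finally, let
$$
\Delta=\prod_{\al\in R}\frac{(X^\al;q_\al)_\infty}{(t_\al X^\al;q_\al)_\infty},
\qquad
S_c=\prod_{\al\in R,\ (c,\al)<0}
\frac{(t_\al X^\al;q_\al)_{-(c,\al^\vee)}}{(X^\al;q_\al)_{-(c,\al^\vee)}} .
$$
Then $T_c(\Delta)/\Delta=S_c/T_c(S_{-c})$, and $S_c=q^{(c_+-c,\rho)}$ at $z=0$.

\subsection{The operators}\label{facts}
For $a\in B_+$ let $L_a$ be the Macdonald operator of \cite{C4}, that is, the restriction of $\sum_{a'\in Wa}Y_{a'}$ to symmetric functions. Let $P_b=m_b+(\text{lower terms})$, $b\in B_+$, be the Macdonald polynomials; in \cite{C4} they carry the label $w_0b$. We use the following standard facts; see \cite[Section 3]{C1} and \cite[Chapters 4, 5]{M}.

\smallskip
(a) $L_a=\sum_{c_+\le a}A^a_c\,T_c$ is $W$-invariant. Each $A_c^a$ is a polynomial in $z_1,\dots,z_n$ and $t$, divided by a product of factors $1-q^jz^\al$ ($\al>0$, $j\in\Z$) that does not depend on $t$. If $c\in Wa$, then $A^a_c=S_c$.

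(b) The $L_a$ commute and act triangularly on the $m_b$. For generic $t$,
$$
L_aP_b=e_a(b)P_b,\qquad e_a(b)=\sum_{c\in Wa}q^{(a-c,\rho)-(c,b)} .
$$
For small $t$ the $P_b$ are orthogonal for the form $\CT\bigl(f(X)g(X^{-1})\Delta\bigr)$. The automorphism $-w_0$ takes $L_a$ to $L_{a^*}$ and $P_b(X)$ to $P_{b^*}(X)=P_b(X^{-1})$.

(c) The operators $\ga^{\pm1}L_a\ga^{\mp1}$ preserve symmetric Laurent polynomials.

\smallskip\noindent
Fact (c) is visible on the generators from which the $Y_{a'}$ are built. Conjugation by $\ga^{\pm1}$ fixes the nonaffine Demazure--Lusztig operators and multiplies the elements of length zero by monomials. In the remaining generator it replaces $s_0$ by $X_0^{\mp1}s_0$, where $X_0=qX^{-\vth}$. The divided difference $(X_0-1)^{-1}(X_0^{\mp1}s_0-1)$ still preserves Laurent polynomials.

\subsection{Rigidity}
Consider formal sums $D=\sum_{\be\in Q_+}z^\be D_\be$, where each $D_\be$ is a finite linear combination of shifts. We call $D_0$ the \emph{symbol} of $D$. By (b), the symbol of $L_a$ is $\sum_{c\in Wa}q^{(a-c,\rho)}T_c$.

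\begin{lemma}\label{RIGID}
Let $H$ have symbol $\sum_{c\in W\vth}u_cT_c$ with all $u_c\ne0$.

(i) An operator $D$ commuting with $H$ is determined by its symbol.

(ii) Let commuting $H$ and $D$ depend on $t$, with constant symbols and with all shifts in a fixed finite set. If $H$ converges coefficientwise as $t\to0$, then so does $D$.
\end{lemma}

\begin{proof}
Write $g^{(\be)}=z^{-\be}gz^\be$. The coefficient of $z^\be$ in $HD=DH$ reads
$$
(H_0^{(\be)}-H_0)\,D_\be=\sum_{0<\eta\le\be}
\bigl(D_{\be-\eta}^{(\eta)}H_\eta-H_\eta^{(\be-\eta)}D_{\be-\eta}\bigr).
$$
For $\be\neq0$ the factor $H_0^{(\be)}-H_0=\sum u_c(q^{(c,\be)}-1)T_c$ is nonzero, because the short roots span. Multiplication by it is injective, and both claims follow by induction on $\be$.
\end{proof}

As a first application, let $t_\al\neq0$ and consider the anti-involution $(AT_c)^\dag=\Delta^{-1}T_{-c}\,A\Delta$. It takes the symbol of $L_a$ to that of $L_{a^*}$, since $T_c(\Delta)/\Delta=q^{-2(c,\rho)}$ at $z=0$. It fixes $S_cT_c+S_{-c}T_{-c}$, and therefore fixes
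\begin{equation}\label{Ltheta}
L_\vth=A_0^\vth+\sum_{c\in W\vth}S_cT_c .
\end{equation}
By Lemma \ref{RIGID}, $L_a^\dag=L_{a^*}$ for all $a$. Explicitly,
\begin{equation}\label{adj}
A^a_c\;T_c(S_{-c})=T_c(A^{a^*}_{-c})\;S_c .
\end{equation}
This identity is polynomial in $t$, so it holds at $t=0$ too.

\subsection{The coefficients of $P_b$}
Write $P_b=X^b\sum_{\be\in Q_+}p_\be(b)z^\be$, and put
$$
\sigma(z)=\prod_{\al>0}\frac{(t_\al z^\al;q_\al)_\infty}{(z^\al;q_\al)_\infty}.
$$

\begin{lemma}\label{BOUND}
There are $\varepsilon>0$ and $C>1$ such that, for $|t_\al|\le\varepsilon$, all $P_b$ are holomorphic in $t$ and $|p_\be(b)|\le C^{\hgt\be}$. As $b\to\infty$, the series $X^{-b}P_b$ tends to $\sigma$ coefficientwise.
\end{lemma}

\begin{proof}
Fix a regular $a\in B_+$. Uniformly in $b$ we have $e_a(b)=q^{-(a,b)}(1+O(t))$. Hence there is $\delta>0$ such that, for small $t$,
\begin{equation}\label{gap}
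|e_a(b)-e_a(b')|\ge\delta\,|q|^{-(a,b)}\qquad\text{for all dominant } b'<b .
\end{equation}
By triangularity, $P_b$ is holomorphic in $t$. Expand $A^a_c=\sum_\eta A_{c,\eta}z^\eta$. If $b-\be$ is dominant, the eigenvalue equation gives
\begin{equation}\label{rec}
\bigl(e_a(b)-e_a(b-\be)\bigr)p_\be=
\sum_{0<\eta\le\be}\ \sum_c A_{c,\eta}\,q^{-(c,\,b-\be+\eta)}\,p_{\be-\eta}.
\end{equation}
Here $(c,d)\le(a,b)$ for every exponent $d$ of $P_b$. So, for $\be\neq0$,
$$
|p_\be|\le\delta^{-1}\sum_{\eta>0,\,c}|A_{c,\eta}|\,|p_{\be-\eta}| .
$$
If $b-\be$ is not dominant, then $p_\be=p_{\be'}$ for some $\be'<\be$, by symmetry. By (a) we can choose $C>1$ with $\sum_{\eta>0,c}|A_{c,\eta}|C^{-\hgt\eta}\le\delta$ for all small $t$. The bound follows by induction.

Now multiply \eqref{rec} by $q^{(a,b)}$ and let $b\to\infty$. Only $c=a$ survives, and the factor on the left tends to $1-q^{(a,\be)}\ne0$. Thus each $p_\be(b)$ converges, and the limit series is the unique solution of $f=S_aT_a(f)$ with constant term $1$. This solution is $\sigma$.
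\end{proof}

In particular, on compact subsets of the torus, $|P_b|\le C_1^{1+|b|}$ with $C_1$ independent of $b$ and of small $t$.

\section{Toda operators}

\subsection{The limit}
Following \cite{E,C4}, substitute $X\mapsto q^{-\rho}X$ in $q^{-(a,\rho)}L_a$ and conjugate by $q^{(x,\rho)}$. The result is
\begin{equation}\label{hat}
\widehat L_a=\sum_c\widehat A^a_c\,T_c,\qquad
\widehat A^a_c=q^{(c-a,\rho)}A^a_c(q^{-\rho}X).
\end{equation}
These operators commute, and the symbol of $\widehat L_a$ is $\sum_{c\in Wa}T_c$.

The function $\widehat S_c=q^{(c-c_+,\rho)}S_c(q^{-\rho}X)$ is a product, over $\al>0$, of factors
$$
\frac{1-t_\al^{\pm1}q_\al^{\pm j}q^{(\al,\rho)}z^\al}{1-q_\al^{\pm j}q^{(\al,\rho)}z^\al},
\qquad 0\le j<\pm(c,\al^\vee).
$$
The monomial $t_\al^{-1}q^{(\al,\rho)}$ equals $1$ if $\al$ is simple. Otherwise it tends to $0$, since the support of $\al$ contains a simple root of the same length. Therefore
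$$
\widehat S_c\ \longrightarrow\ \tS_c=\prod_i\ \prod_{0\le j<-(c,\al_i^\vee)}(1-q_i^{-j}z_i).
$$

\begin{proposition}\label{LIMIT}
The limits $\tL_a=\lim_{t\to0}\widehat L_a=\sum_c\tA^a_cT_c$ exist, and the $\tA_c^a$ are polynomials in $z$. The operators $K_a=\ga^{-1}\tL_a\ga$ satisfy
\begin{equation}\label{Kone}
K_\vth(1)=qX^\vth+\mathrm{const}.
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{gauss} and \eqref{Ltheta}, $\ga^{-1}L_\vth\ga(1)=A_0^\vth+q\sum_{c\in W\vth}S_cX^{-c}$. This is a symmetric Laurent polynomial by (c), and its leading term is $q^{1+2(\vth,\rho)}X^\vth$. So it equals $q^{1+2(\vth,\rho)}m_\vth$ plus a constant. After the substitution \eqref{hat} this becomes
$$
\widehat A_0^\vth+q\sum_{c\in W\vth}\widehat S_cX^{-c}
=q\sum_{c\in W\vth}q^{(\vth-c,\rho)}X^c+v(t).
$$
Both sums converge, the second one to $X^\vth$. Since $\widehat A_0^\vth$ vanishes at $z=0$, comparison of constant terms shows that $v(t)$ converges. Hence $\widehat L_\vth$ converges, and \eqref{Kone} holds.

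By Lemma \ref{RIGID}(ii), every $\widehat L_a$ converges coefficientwise. By (a), $\widehat A_c^a$ is a polynomial in $z$ of bounded degree, divided by a polynomial that tends to $1$. So it converges, locally uniformly, to a polynomial.
\end{proof}

In the limit, (a) and \eqref{adj} become
\begin{equation}\label{adjT}
\tA^a_c=\tS_c\quad(c\in Wa),\qquad
\tA^a_c\;T_c(\tS_{-c})=T_c(\tA^{a^*}_{-c})\;\tS_c\quad(\text{all }c).
\end{equation}

\subsection{Exchanging multiplications and shifts}
The rule $\varphi(X^dT_c)=X^cT_d$ defines an anti-involution of the algebra of difference operators with Laurent polynomial coefficients. Write
$$
K_a=\sum_{c,d}\kappa_a(d,c)\,X^dT_c .
$$
For instance, in type $A_1$ with fundamental weight $\omega$,
$$
K_\omega=q^{1/4}\bigl(X^{\omega}T_{-\omega}+X^{-\omega}T_\omega-X^{-\omega}T_{-\omega}\bigr),
$$
and $\varphi$ fixes this operator.

\begin{proposition}\label{SWAP}
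$\varphi(K_a)=K_{a^*}$, that is, $\kappa_a(d,c)=\kappa_{a^*}(c,d)$.
\end{proposition}

\begin{proof}
It suffices to treat $a=\vth$. Indeed, $\varphi$ sends $X^{-c-\be}T_c$ to $X^cT_{-c-\be}$, so
\begin{equation}\label{swapz}
\text{$D\mapsto\ga\,\varphi(\ga^{-1}D\ga)\,\ga^{-1}$ sends $z^\be T_c$ to a nonzero multiple of $z^\be T_{-c-\be}$,}
\end{equation}
the multiple being $1$ for $\be=0$. Thus $\ga\varphi(K_a)\ga^{-1}$ has the symbol of $\tL_{a^*}$. Once $\varphi(K_\vth)=K_\vth$ is known, it also commutes with $\tL_\vth$, and Lemma \ref{RIGID}(i) applies.

Put $\kappa=\kappa_\vth$. For a short root $c$ we have $\sum_d\kappa(d,c)X^d=q\,\tS_cX^{-c}$. We claim that each nonzero $\kappa(d,c)$ with $d\neq0$ has $d\in W\vth$ and equals $\kappa(c,d)$.

For $d=-c$ both entries are $q$. If $c=-\al_i$, then $\tS_c=(1-z_i)(1-q^{-1}z_i)$, and the only other exponents are $d=0$ and $d=c$. If $-c$ is not simple, then $\tS_c=\prod_{i\in I(c)}(1-z_i)$, where $I(c)=\{i:(c,\al_i^\vee)=-1\}$. The remaining entries are then
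$$
\kappa(d,c)=(-1)^{|I|}q,\qquad d=-c-\sum_{i\in I}\al_i,\qquad \emptyset\ne I\subset I(c).
$$
Suppose the roots $\al_i$, $i\in I$, are pairwise orthogonal. Then $d=-(\prod_{i\in I}s_i)(c)$ is a short root, and $(d,\al_i^\vee)=-1$ for $i\in I$. So $-d$ is not simple, $I\subset I(d)$, and $\kappa(c,d)=(-1)^{|I|}q$. Suppose instead that $I$ contains adjacent nodes $i,j$. The coroot $\al_i^\vee+\al_j^\vee$ pairs to $-2$ with the short root $c$, so it equals $-c^\vee=-c$. As $c\in Q$, both $\al_i$ and $\al_j$ are short. Then $I=\{i,j\}$ and $d=0$. This proves the claim.

It remains to consider the row and the column of index $0$. Setting all $z_i=1$ in $\tS_c$, and using \eqref{Kone}, we obtain
$$
\sum_d\kappa(d,c)=q\,\delta_{c,\vth}\quad(c\in W\vth),\qquad
\sum_c\kappa(d,c)=q\,\delta_{d,\vth}\quad(d\ne0).
$$
Together with the claim, these sums give $\kappa(c,0)=\kappa(0,c)$ for $c\in W\vth$, and $\kappa(d,0)=0$ for $d\notin W\vth\cup\{0\}$.
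\end{proof}

\section{The $q$-Hermite polynomials}

In this section $t=0$, which we indicate by a bar. Thus $\oL_a\oP_b=q^{-(a,b)}\oP_b$, and $\overline\Delta$ is entire. For symmetric entire $f,g$ put
$$
\lan f,g\ran=\CT\bigl(f(X)g(X^{-1})\overline\Delta\bigr).
$$
This form is symmetric, and the $\oP_b$ are orthogonal. If $f$ is orthogonal to all $\oP_b$, then all Laurent coefficients of the symmetric function $f\overline\Delta$ vanish, so $f=0$.

Let $U_a^\pm=\ga^{\pm1}\oL_a\ga^{\mp1}$. Whenever the functions involved are entire,
\begin{equation}\label{selfadj}
\lan\oL_af,g\ran=\lan f,\oL_ag\ran,\qquad
\lan U^+_af,g\ran=\lan f,U^-_ag\ran .
\end{equation}
To see this, take Laurent expansions in a region $0<|z_i|\ll1$, where the coefficients of the operators and their shifts have no poles. There $\CT$ is invariant under shifts, so the transpose of an operator $D$ is $D^\dag$. By \eqref{adj}, $\oL_a^{\,\dag}=\oL_{a^*}$ and $(U_a^+)^\dag=U^-_{a^*}$. The inversion $g(X)\mapsto g(X^{-1})$ turns $a^*$ back into $a$, by (b).

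\subsection{Raising and lowering}
Set $\psi_b=q^{b^2/2}\,\oP_b/(q)_b$ for $b\in B_+$, and $\psi_b=0$ for other $b$.

\begin{proposition}\label{LADDER}
We have $\lan1,1\ran\ne0$ and, for $a,b\in B_+$,
$$
\lan\oP_a,\oP_a\ran=(q)_a\lan1,1\ran,\qquad
U_a^+(1)=q^{-a^2/2}\,\oP_a,\qquad U_a^-\psi_b=\psi_{b-a}.
$$
\end{proposition}

\begin{proof}
By (a), (c) and \eqref{gauss},
\begin{equation}\label{raise}
U_a^+\oP_e=q^{-a^2/2-(a,e)}\,\oP_{a+e}+\text{lower terms}.
\end{equation}
By \eqref{hat}, the coefficient of $z^\be T_c$ in $L_a$ is $q^{(a-c-\be,\rho)}$ times its coefficient in $\widehat L_a$, and the latter converges. When all $t_\al$ equal $t$, this factor is $t^{\hgt(a-c-\be)}$. Letting $t\to0$, we find that every term $X^dT_c$ of $U_a^-$ has $\hgt d\le-\hgt a$, and that the terms with $d=-a$ are the same as in $K_a$.

Consequently all exponents of the symmetric Laurent polynomial $U_a^-\oP_b$ have height at most $\hgt(b-a)$. For $b=a$ it is therefore a constant, namely $\sum_c\kappa_a(-a,c)\,q^{-(c,a)}$. By Proposition \ref{SWAP} this is the value at $X=q^{-a}$ of the coefficient of $T_{-a}$ in $K_{a^*}$. That coefficient is $q^{a^2/2}X^a\tS_{-a}$, so
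$$
U_a^-\oP_a=q^{-a^2/2}(q)_a .
$$
Now $\lan U_a^+(1),\oP_a\ran=\lan1,U_a^-\oP_a\ran$ gives the norm formula. It follows that $\lan1,1\ran\neq0$, since otherwise the form would vanish identically.

For $b<a$ the height bound gives $U_a^-\oP_b=0$. So $U_a^+(1)$ is orthogonal to these $\oP_b$, and \eqref{raise} yields the second formula.

Finally, suppose that $\oP_e$ occurs in $U_a^-\oP_b$. Then $\hgt e\le\hgt(b-a)$. Also $\lan U_a^+\oP_e,\oP_b\ran\ne0$, so $b\le a+e$. Hence $e=b-a$. By \eqref{raise} and the norm formula, the coefficient is $q^{a^2/2-(a,b)}(q)_b/(q)_{b-a}$, which is the third formula.
\end{proof}

\subsection{Gauss integrals}

\begin{proposition}\label{THETA}
For $b,e\in B_+$,
\begin{gather}
\lan\theta\oP_b,\oP_e\ran=q^{(b-e)^2/2}\,(q)_\infty\lan1,1\ran,\label{pair}\\
\sum_{b\in B_+}q^{(b-e)^2/2}\,\frac{\oP_b}{(q)_b}=\frac{\theta\,\oP_e}{(q)_\infty}.\label{shint}
\end{gather}
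\end{proposition}

\begin{proof}
Since $\ga\theta$ is periodic, $\oL_b(\theta)=\theta\,U_b^+(1)=q^{-b^2/2}\theta\oP_b$. By \eqref{selfadj},
$$
\lan\theta\oP_b,\oP_e\ran=q^{b^2/2-(b,e)}\lan\theta,\oP_e\ran .
$$
The same identity gives $\lan\theta,\oP_e\ran=\lan\theta\oP_e,1\ran=q^{e^2/2}\lan\theta,1\ran$. Thus \eqref{pair} holds with $u=\lan\theta,1\ran/\lan1,1\ran$ in place of $(q)_\infty$. It follows that
$$
\theta\oP_e=u\sum_{b\in B_+}q^{(b-e)^2/2}\,\oP_b/(q)_b ,
$$
because both sides are entire (Lemma \ref{BOUND}) and have the same products with every $\oP_b$. Take all $z_i$ small, divide by $X^e$, and let $e\to\infty$. Lemma \ref{BOUND} and dominated convergence give $\theta\overline\sigma=u\,\theta\overline\sigma/(q)_\infty$. So $u=(q)_\infty$.
\end{proof}

\subsection{Pieri rules}
For $a,b\in B_+$ write $m_a\oP_b=\sum_cM^a_c(b)\,\oP_{b+c}$, with $M_c^a(b)=0$ if $b+c\notin B_+$. Multiplication by $m_a$ is adjoint to multiplication by $m_{a^*}$. So
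\begin{equation}\label{adjM}
M^a_c(b)\,(q)_{b+c}=M^{a^*}_{-c}(b+c)\,(q)_b\qquad(b,\ b+c\in B_+).
\end{equation}
By triangularity and \eqref{adjM}, only the finitely many $c$ with $-a^*\le c\le a$ occur.

\begin{proposition}\label{PIERI}
$M^a_c(b)=\tA^a_c(q^{-b})$ for all $a,b\in B_+$ and $c\in B$.
\end{proposition}

\begin{proof}
Apply \eqref{pair} to $\lan\theta m_a\oP_b,\oP_e\ran=\lan\theta\oP_b,m_{a^*}\oP_e\ran$ and cancel the common factor. We obtain
$$
\sum_c\Bigl[M^a_c(b)\,q^{c^2/2+(c,b)}\Bigr]q^{-(c,e)}
=\sum_d\Bigl[M^{a^*}_d(e)\,q^{d^2/2+(d,e)}\Bigr]q^{-(d,b)} .
$$
Distinct characters are linearly independent on $B_+$. Hence both sides equal a finite sum $\sum_{c,d}\kappa'(d,c)\,q^{-(d,b)-(c,e)}$ with constant $\kappa'(d,c)$. In particular, $M_c^a(b)$ is the value at $X=q^{-b}$ of a Laurent polynomial $M_c^a$. The operators $M^a=\sum_cM^a_cT_c$ satisfy
$$
\ga^{-1}M^a\ga=\sum\kappa'(d,c)X^dT_c,\qquad
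\ga^{-1}M^{a^*}\ga=\sum\kappa'(d,c)X^cT_d .
$$
So they have the symmetry of Proposition \ref{SWAP}. They also satisfy the second relation in \eqref{adjT}. This follows from \eqref{adjM}, since $T_c(\tS_{-c})/\tS_c$ equals $(q)_{b+c}/(q)_b$ at $X=q^{-b}$.

Next, divide the definition of $M_c^a(b)$ by $X^b$ and let $b\to\infty$. By Lemma \ref{BOUND} and descending induction on $c$, each $M_c^a(b)$ has a limit, and $m_a\overline\sigma=\sum_cM^a_c(\infty)X^c\,\overline\sigma$. In view of the symbol of $\tL_a$, this means that
\begin{equation}\label{stable}
M^a_c(b)-\tA^a_c(q^{-b})\longrightarrow0\qquad(b\to\infty).
\end{equation}

Suppose that $D=M^a-\tL_a$ is nonzero, and put $D^*=M^{a^*}-\tL_{a^*}$. Choose a regular $\xi\in B_+$ that separates the exponents of the monomials $z^\be$ occurring in $D$ and $D^*$. Take the one with $(\xi,\be)$ least. Let $E$ and $E^*$ be the sets of $c$ for which $z^\be T_c$ occurs in $D$ and in $D^*$, respectively.

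The $\tS_c$ are polynomials in $z$ with constant term $1$, so the second relation in \eqref{adjT} gives $E^*=-E$. The exchange symmetry and \eqref{swapz} give $E^*=-E-\be$. A nonempty finite set is not invariant under a nonzero translation, so $\be=0$. But then, for $c\in E$, the coefficient of $T_c$ in $D$ has a nonzero limit along $X=q^{-j\xi}$, $j\to+\infty$. This contradicts \eqref{stable}.
\end{proof}

\section{Spherical and Whittaker functions}

\subsection{Global spherical function}
Let $\La=q^\la$ be a second variable, and put
$$
N_b=\frac{\CT\bigl(P_b(X)P_b(X^{-1})\Delta\bigr)}{\CT(\Delta)} .
$$
These are the norms used in \cite{C4}, because the symmetrization of the weight $\mu$ there is proportional to $\Delta$. Define
\begin{align*}
\Psi(X,\La)&=\sum_{b\in B_+}q^{b^2/2+(b,\rho)}\,\frac{P_b(X)P_b(\La^{-1})}{N_b},\\
\tPsi(X,\La)&=\sum_{b\in B_+}q^{b^2/2}\,\frac{X^b\,\oP_b(\La^{-1})}{(q)_b}.
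\end{align*}
The global spherical function of \cite{C3,C4} has two versions, the second obtained from the first by replacing $\theta$ with $\ga^{-1}$:
$$
\fP^\circ=\frac{\theta(q^\rho)\,\Psi}{\theta(X)\theta(\La)},\qquad
\fP=q^{(x^2+\la^2-\rho^2)/2}\,\Psi .
$$
Their Whittaker limits are, by definition,
$$
\tfP^\circ=\lim_{t\to0}\frac{\theta(q^{-\rho}X)}{\theta(q^\rho)\theta(X)}\,\fP^\circ(q^{-\rho}X,\La),
\qquad
\tfP=\lim_{t\to0}q^{(x,\rho)}\,\fP(q^{-\rho}X,\La).
$$

\subsection{Global Whittaker function}

\begin{theorem}[{\cite[Theorems 3.2, 3.3]{C4}}]\label{MAIN}
Let $0<|q|<1$.

(i) The series $\tPsi$ converges everywhere, and $\Psi(q^{-\rho}X,\La)\to\tPsi(X,\La)$ locally uniformly as $t\to0$. Hence both Whittaker limits exist, and
$$
\tfP^\circ=\frac{\tPsi}{\theta(X)\theta(\La)},\qquad
\tfP=q^{(x^2+\la^2)/2}\,\tPsi .
$$

(ii) The ratio $\tfP/\tfP^\circ$ is $B$-periodic in $x$ and in $\la$. For $a\in B_+$ the Toda operator $\tL_a$ exists, and both $F=\tfP$ and $F=\tfP^\circ$ satisfy
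$$
\oL_a^{\,\La}F=X^{a^*}F,\qquad \tL_a^{X}F=m_a(\La^{-1})\,F ,
$$
where the superscript shows the variable on which the operator acts.

(iii) For $e\in B_+$ the Shintani-type formula holds:
$$
q^{e^2/2}\,\tPsi(q^{-e},\La)=\frac{\theta(\La)\,\oP_{e^*}(\La)}{(q)_\infty},
\quad\text{that is,}\quad
\theta(1)\,\tfP^\circ(q^{-e},\La)=\frac{\oP_{e^*}(\La)}{(q)_\infty}.
$$
\end{theorem}

\begin{proof}
(i) We have $q^{(b,\rho)}P_b(q^{-\rho}X)=\sum_\be p_\be(b)\,q^{(\be,\rho)}X^{b-\be}\to X^b$. Also $P_b\to\oP_b$, and $N_b\to(q)_b$ by Proposition \ref{LADDER}. So the convergence holds term by term. By Lemma \ref{BOUND}, $q^{(b,\rho)}P_b(q^{-\rho}X)$ and $P_b(\La^{-1})$ grow at most exponentially in $b$, uniformly for small $t$ and on compact sets. Because of the factor $q^{b^2/2}$, it suffices to prove the same for $1/N_b$.

Let $a$ run over a finite set of generators of the monoid $B_+$. By orthogonality, $N_{b+a}=r(b,t)N_b$, where $r(b,t)$ is the coefficient of $P_b$ in $m_{a^*}P_{b+a}$. This coefficient is found from a unitriangular system of bounded size, whose entries involve only the $p_\be$ with $\be\le a+a^*$. By Lemma \ref{BOUND} it is holomorphic in $t$ and bounded uniformly in $b$. Cauchy's estimate then gives
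$$
r(b,t)=(q)_{b+a}/(q)_b+O(t)
$$
uniformly in $b$. The main term has modulus at least $(|q|;|q|)_\infty^n$. So $|r(b,t)|$ is bounded below for small $t$, and $1/N_b$ grows at most exponentially.

(ii) The periodicity follows from \eqref{gauss}, and $\tL_a$ exists by Proposition \ref{LIMIT}. The two equations are equivalent to
$$
(U_a^-)^\La\,\tPsi=X^{a^*}\tPsi,\qquad K_a^X\,\tPsi=m_a(\La^{-1})\,\tPsi .
$$
Since $\tPsi=\sum_bX^{b^*}\psi_b(\La)$, the first is Proposition \ref{LADDER}. For the second, note that $\sum_c\kappa_a(d,c)X^c=q^{d^2/2}X^{-d}\tA_d^{a^*}$ by Proposition \ref{SWAP}. Evaluating at $X=q^{-b}$ and using Proposition \ref{PIERI}, we get
$$
K_a\bigl(q^{b^2/2}X^b\bigr)=\sum_dM^{a^*}_d(b)\,q^{(b+d)^2/2}X^{b+d}\qquad(b\in B_+).
$$
Put $e=b+d$ and apply \eqref{adjM}. Then
$$
K_a^X\,\tPsi=\sum_{e\in B_+}\frac{q^{e^2/2}X^e}{(q)_e}
\sum_dM^a_{-d}(e)\,\oP_{e-d}(\La^{-1})=m_a(\La^{-1})\,\tPsi .
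$$

(iii) This is \eqref{shint} at the point $\La^{-1}$, together with $\theta(q^{-e})=q^{-e^2/2}\theta(1)$.
\end{proof}

\section{Growth estimates}\label{growth}

Now let $0<q<1$. We turn to the Harish-Chandra formula of \cite[Theorem 4.2]{C4}. For $0<t_\al<1$, Stokman \cite{St} obtained the full $c$-function expansion and the pointwise asymptotics of $P_b$ from the quantum KZ equations. The leading term can be read off the series.

Here we quote the norm formula \cite{C1}. With $y_\al=q^{(\al,\rho)}$, it states that
\begin{equation}\label{norm}
\frac1{N_b}=\prod_{\al>0}
\frac{(y_\al;q_\al)_m\,(q_\al y_\al;q_\al)_m}
{(t_\al y_\al;q_\al)_m\,(q_\al t_\al^{-1}y_\al;q_\al)_m},
\qquad m=(b,\al^\vee).
\end{equation}
Let $\varrho$ be the same product with $m=\infty$, extended by continuity in $k$.

\begin{theorem}\label{HC}
Let $\Re\la$ be dominant and stay away from the walls.

(i) Let $k$ be any complex parameter at which all $P_b$ and $1/N_b$ are regular, and put $y=\la-x-\rho$. As $-\Re x\to\infty$,
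$$
\Psi(q^x,q^\la)=\varrho\,\sigma(q^\la)\,\theta(q^y)+o\bigl(q^{-(\Re y)^2/2}\bigr).
$$

(ii) Put $y=\la-x$. As $\Re y\to\infty$,
$$
\tPsi(q^x,q^\la)=(q)_\infty^{-1}\,\overline\sigma(q^\la)\,\theta(q^y)+o\bigl(q^{-(\Re y)^2/2}\bigr).
$$
\end{theorem}

Since $\Psi$ is symmetric in each variable, division by $\theta(q^y)$, away from its zeros, gives the limits in \cite[Theorem 4.2]{C4}, with $x_+$ there read as $(-x)_+$.

\begin{lemma}\label{SZEGO}
For $k$ as in (i), and for $t=0$, the polynomials $F_b(z)=X^{-b}P_b(X)$ are uniformly bounded on each polydisc $|z_i|\le r<1$, and they tend to $\sigma$ uniformly there as $b\to\infty$. The numbers $1/N_b$ are bounded and tend to $\varrho$, or to $(q)_\infty^{-1}$ if $t=0$.
\end{lemma}

\begin{proof}
Call $k$ \emph{generic} if no factor in \eqref{norm} vanishes and, for each $w\ne1$, the point $q^{\rho-w\rho}$ of the torus is not in $q^B$. The other $k$ form a locally finite union of proper affine subspaces. For generic $k$ the claims about $N_b$ are clear.

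Let $k$ first range over a compact set of generic values. We claim that there are $\delta>0$ and a finite set of regular $a\in B_+$ with two properties. For each dominant pair $b'<b$, one of these $a$ satisfies \eqref{gap}. For each $b$, one of them satisfies $|e_a(b)|\ge\delta q^{-(a,b)}$. Indeed, for regular $a$,
$$
q^{(a,b)}e_a(b')=\sum_{w\in W}q^{(a,\ b-wb'+\rho-w\rho)},\qquad b-wb'\in Q_+ .
$$
As a function of $a$, each term is a character of $B$. It is trivial only when $b'=b$ and $w=1$. If the claim failed, then $q^{(a,b)}(e_a(b)-e_a(b'))$ or $q^{(a,b)}e_a(b)$ would tend to $0$ for all regular $a$ along some sequence $(b,b',k)$. Pass to a subsequence on which $k$ converges and each of the vectors $b-wb$, $b-wb'$ is constant or has height tending to infinity. In the limit, the trivial character would be a linear combination of nontrivial ones, which is impossible. At $t=0$ the claim is clear, with a single $a$.

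The proof of Lemma \ref{BOUND} now applies, with $a$ chosen according to $b$ and $\be$. It shows that $F_b\to\sigma$ coefficientwise and that the $F_b$ are bounded near $z=0$.

To enlarge the polydisc, take a real dominant $\xi$ with $(\xi,\al)\notin\Z$ for all roots $\al$. Let $\|P_b\|_\xi$ be the maximum of $|P_b|$ on the compact torus $|X|=q^{-\xi}$, on which the $A_c^a$ have no poles. The function $\log\|P_b\|_\xi$ is convex and $W$-invariant in $\xi$. So $\|P_b\|_{\xi+c}\le\|P_b\|_{\xi+a}$ whenever $c_+\le a$. Choosing $a$ with $|e_a(b)|\ge\delta q^{-(a,b)}$, we get from the eigenvalue equation
$$
q^{(b,\xi)}\|P_b\|_\xi\le C_\xi\,q^{(b,\xi+a)}\|P_b\|_{\xi+a},
$$
with $C_\xi$ independent of $b$. A bounded number of such steps leads to the region where $F_b$ is already bounded. By the maximum principle, $F_b$ is bounded for $|z_i|\le q^{(\al_i,\xi)}$, and $\xi$ may be arbitrarily small. Vitali's theorem gives uniform convergence.

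If $k$ is not generic, choose a small complex disc centered at $k$ whose other points are generic. All $F_b$ and $1/N_b$ are holomorphic on it. Cauchy's integral formula carries the bounds and the limits from the boundary circle to the center.
\end{proof}

\begin{proof}[Proof of Theorem \ref{HC}]
In case (i),
$$
\Psi=\sum_{b\in B_+}q^{b^2/2-(b,y)}\,u_b,\qquad u_b=F_b(q^{-x})F_b(q^\la)/N_b .
$$
The weight $q^{b^2/2-(b,y)}$ has modulus $q^{-(\Re y)^2/2}\,q^{(b-\Re y)^2/2}$, and its sum over all of $B$ is $\theta(q^y)$. By Lemma \ref{SZEGO} the $u_b$ are bounded. For $b$ within any fixed distance of $\Re y$, they differ from $\varrho\,\sigma(q^\la)$ by $o(1)$. The remaining $b$ contribute only a Gaussian tail. Case (ii) is the same, with $u_b=\overline F_b(q^\la)/(q)_b$.
\end{proof}

\end{document}
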